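\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}

\title{Regularity of minimizers of the nonlocal area\\ in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that, for $s$ close to $1$, local minimizers of the fractional $s$-mass in codimension two are real analytic submanifolds of $\R^n$ with multiplicity one, outside a closed set of dimension at most $n-4$. In $\R^3$ they consist of disjoint embedded analytic curves. The threshold for $s$ depends neither on the dimension nor on the minimizer.
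\end{abstract}

\tableofcontents

\section{Introduction}

The fractional $s$-mass is a nonlocal version of the area of $(n-2)$-dimensional surfaces in $\R^n$. It was suggested by Serra \cite{Ser} and developed by Caselli, Freguglia and Picenni \cite{CFP24,CFP26}, who proved that it $\Gamma$-converges, after rescaling, to the classical area as $s\to1^-$. This paper is about the regularity of its minimizers for fixed $s$.

Let $n\ge3$ and $s\in(0,1)$. For $u:\R^n\to\Sp^1\subset\C$ and an open set $\Omega\subset\R^n$, let
\[
\mathcal E_s(u,\Omega):=\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}\frac{|u(x)-u(y)|^2}{|x-y|^{n+1+s}}\,dxdy .
\]
The topological singularities of a map with locally finite energy are recorded by its Jacobian $\star Ju$. This is an $(n-2)$-current, which depends locally on $u$ and is continuous under convergence in $H^{1/2}_{\rm loc}$ (see \cite[Section 8.1]{BM}). The $s$-mass of a current $\Sigma$ is
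\begin{equation}\label{mass}
\M_s(\Sigma):=\inf\big\{\mathcal E_s(u,\R^n):\ u:\R^n\to\Sp^1,\ \star Ju=\pi\Sigma\big\}.
\end{equation}
The infimum is attained when it is finite. For smooth $\Sigma$ it agrees with the definition through linking numbers given in \cite{CFP24}; see \cite{CFP26}.

We call $\Sigma$ a \emph{local minimizer of $\M_s$ in $\Omega$} if $\M_s(\Sigma)$ is finite and $\M_s(\Sigma)\le\M_s(\Sigma')$ whenever $\spt(\Sigma-\Sigma')\Subset\Omega$. We call a map $u$ \emph{minimizing in $\Omega$} if, for every $\Omega'\Subset\Omega$, the energy $\mathcal E_s(u,\Omega')$ is finite and does not exceed $\mathcal E_s(v,\Omega')$ for any $v:\R^n\to\Sp^1$ with $\spt(u-v)\subset\Omega'$. If $\Sigma$ is a local minimizer in $\Omega$, then every optimal $u$ in \eqref{mass} is minimizing in $\Omega$, because
\[
\mathcal E_s(v,\R^n)\ge\M_s(\star Jv/\pi)\ge\M_s(\Sigma)=\mathcal E_s(u,\R^n).
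\]

\subsection{Main result}

Question (Q2) in \cite[Section 1.3]{CFP24} asks whether local minimizers of $\M_s$ are smooth, or analytic, outside a set of dimension at most $n-4$. We answer it affirmatively for $s$ close to $1$.

\begin{teo}\label{main}
There is an absolute constant $s_0\in(0,1)$ with the following property. Let $s\in(s_0,1)$, $n\ge3$, and let $\Sigma$ be a local minimizer of $\M_s$ in $\Omega\subset\R^n$. More generally, let $\pi\Sigma=\star Ju$, where $u$ is minimizing in $\Omega$. Then there is a relatively closed set $Z\subset\Omega$ such that:
\begin{itemize}
\item[(i)] $Z$ is empty if $n=3$, locally finite if $n=4$, and $\dim_{\mathcal H}Z\le n-4$ if $n\ge5$;
\item[(ii)] in $\Omega\setminus Z$, the current $\Sigma$ is a properly embedded, oriented, real analytic $(n-2)$-dimensional submanifold with multiplicity one.
\end{itemize}
\end{teo}

Write $x=(z,\zeta)\in\R^{n-2}\times\C$ and $u_\star(x):=\zeta/|\zeta|$. A \emph{flat vortex} is the composition of $u_\star$ with an isometry of $\R^n$. A \emph{minimizing cone} is a $0$-homogeneous map that is minimizing in $\R^n$. Theorem \ref{main} follows from two results.

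\begin{prop}[Cones in dimension three]\label{cones}
For $s\in(s_0,1)$, every nonconstant minimizing cone $u:\R^3\to\Sp^1$ is a flat vortex.
\end{prop}

For the second result, we call a sequence $u_j$ \emph{admissible} if $u_j$ is minimizing in $B_{R_j}$, with $R_j\to\infty$, and $\limsup_j\mathcal E_s(u_j,B_R)<\infty$ for every $R$. We denote by $S(u)$ the singular set of $u$.

\begin{prop}[Regularity near a flat vortex]\label{flat}
Let $s\in(s_0,1)$, and let $u_j$ be an admissible sequence converging almost everywhere to $u_\star$. For $j$ large, $S(u_j)\cap B_1$ is a real analytic $(n-2)$-dimensional submanifold. Moreover, $u_j=f/|f|$ in $B_1$, where $f\in C^1(B_1;\C)$ vanishes exactly on $S(u_j)\cap B_1$ and satisfies $Df\,Df^T=I$ there.
\end{prop}

\begin{rem}
Let $\Sigma_0$ be a closed oriented $C^2$ surface with integer multiplicities, and let $\Omega$ be bounded. Then $\M_s(\Sigma_0)<\infty$ by \cite[Proposition 3.1]{CFP24}. The direct method gives a minimizer of $\M_s$ among the currents that agree with $\Sigma_0$ outside $\overline\Omega$. By Theorem \ref{main} it has multiplicity one in $\Omega\setminus Z$, whatever the multiplicities of $\Sigma_0$. This fails for the classical Plateau problem.
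\end{rem}

\subsection{Motivation and related works}

In codimension one, the regularity theory for minimizers of the fractional perimeter begins with Caffarelli, Roquejoffre and Savin \cite{CRS}. Planar cones were classified in \cite{SV}, and smoothness of the regular part was obtained in \cite{BFV}. Caffarelli and Valdinoci \cite{CV} showed that the classical bound on the singular set holds for $s$ close to $1$. In codimension two the classical bound is $n-4$, by Almgren's theorem \cite{Alm}. Theorem \ref{main} is the corresponding nonlocal statement. Its proof does not use \cite{Alm}.

Millot, Pegon and Schikorra \cite{MPS} proved that minimizing maps are smooth outside a set of dimension at most $n-2$. See \cite{HXZ} for quantitative versions, and \cite{BC} for small energy estimates that are uniform in $s$. These results do not describe $\Sigma$, which lies inside the singular set. Planar minimizing cones were classified by Millot and Pegon \cite{MP} at the endpoint $s=0$. For $s$ close to $1$, it is shown in \cite{CFP26} that planar minimizing cones with zero Jacobian are constant, and hence that singularities \emph{away from} $\Sigma$ have dimension at most $n-3$. We know of no published regularity result for $\Sigma$ itself.

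The closest local problem is that of minimizing harmonic maps into $\Sp^2$. Using the classification of cones in \cite{BCL}, Hardt and Lin \cite{HL} and Lin and Wang \cite{LW} showed that the top singular stratum is a topological manifold. Subsection \ref{allscales} follows their argument. Simon \cite{Sim93} developed the $C^{1,\beta}$ theory near cylindrical cones. Recently Halavati and Spolaor \cite{HS} proved analyticity of singular strata of minimal submanifolds and harmonic maps, starting from cylindrical excess decay and using Schauder estimates and Cauchy majorants.

The main difficulty in Proposition \ref{cones} is that $\Gamma$-convergence says too little. It gives no bound on the number of rays of a cone, and it cannot exclude that many rays collapse onto a line, since a line of any multiplicity minimizes length. We use an exact first variation identity on $\Sp^2$, which plays the role of the Hopf differential. It gives a gradient bound off a small set. Combined with the projection trick of Hardt, Kinderlehrer and Lin \cite{HKL}, this yields a universal energy bound. The same identity shows that a cluster of rays of total degree $q$ has limit energy proportional to $q^2$, as in \cite{BBH,Ste}. A comparison with minimal connections, as in \cite{BCL,San}, then leaves two rays, and a balancing formula forces them to be exactly opposite.

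Proposition \ref{flat} rests on a Liouville theorem for the linearized problem. We combine it with Simon's scaling proof of Schauder estimates \cite{Sim97} and with Angenent's parameter trick \cite{Ang}.

\subsection{Future directions}

The constant $s_0$ comes from compactness, and (Q2) remains open for $s\le s_0$. We do not know whether singular minimizing cones exist in $\R^4$, so the bound $n-4$ might not be optimal. We also do not treat ambient Riemannian manifolds.

\bigskip\noindent\textbf{Organization.} Section \ref{prel} collects basic facts. Section \ref{seccones} proves Proposition \ref{cones}. Section \ref{seclin} studies the linearized problem. Section \ref{secmain} proves Proposition \ref{flat} and Theorem \ref{main}.

\section{Definitions and notations}\label{prel}

We always assume $s\ge3/4$, and we set
\[
p:=1+s,\qquad \kappa:=1-s=2-p,\qquad \delta f:=f(x)-f(y).
\]
Let $K(x)=c_{n,s}|x|^{-n-p}$ be the kernel of $(-\Delta)^{p/2}$; under an integral, $K$ stands for $K(x-y)$. The constant $c_{n,s}$ is comparable to $\kappa$, and $\frac12\int_{B_1}K(x)x_1^2\,dx\to1$ as $s\to1$. The energy density of $u$ is
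\[
\lambda_u(x):=\frac12\int K|\delta u|^2\,dy .
\]

\subsection{Minimizing maps}

Let $U$ be the Caffarelli--Silvestre extension \cite{CS} of $u$ to $\R^{n+1}_+$. We set
\[
d\mathfrak m:=\frac{2^s\Gamma(p/2)}{\Gamma(\kappa/2)}\,x_{n+1}^{-s}\,dx\,dx_{n+1},\qquad
\Theta_u(x,t):=t^{p-n}\int_{B^+_t(x)}|\nabla U|^2\,d\mathfrak m .
\]
We use the following results of \cite[Theorem 1.3 and Sections 2--7]{MPS}. The last assertion is the usual stratification; see also \cite[Section 3.4]{Sim96}.

\begin{teo}\label{MPS}
Fix $s$, and let $u$ be minimizing in $\Omega$.
\begin{itemize}
\item[(i)] The map $u$ solves $(-\Delta)^{p/2}u=\lambda_uu$ in $\Omega$. It is smooth outside a relatively closed set $S(u)$ of dimension at most $n-2$.
\item[(ii)] The function $t\mapsto\Theta_u(x,t)$ is nondecreasing while $B_t(x)\subset\Omega$. Its limit $\Theta_u(x)$ at $t=0$ is positive exactly on $S(u)$. If $\Omega=\R^n$ and the function is constant, then $u$ is $0$-homogeneous about $x$.
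\item[(iii)] An admissible sequence has a subsequence converging almost everywhere. The maps and their extensions converge strongly in energy on bounded sets, and the maps converge smoothly away from the singular set of the limit. Densities are upper semicontinuous.
\item[(iv)] Tangent maps are $0$-homogeneous. Such a map $v$ satisfies $\Theta_v\le\Theta_v(0)$, and its spine $\{\Theta_v=\Theta_v(0)\}$ is the subspace of translations that leave it invariant. The points of $S(u)$ at which all tangent maps have spine of dimension at most $m$ form a set of dimension at most $m$.
\end{itemize}
\end{teo}

\begin{lemma}\label{minim}
\textup{(i)} Limits of admissible sequences are minimizing in $\R^n$.

\textup{(ii)} A map $u$ is minimizing in $\R^n$ if and only if $U$ minimizes $\int|\nabla U|^2d\mathfrak m$ under perturbations with bounded support that keep the trace in $\Sp^1$.

\textup{(iii)} A minimizing cone that is independent of one variable is a minimizing cone in the remaining variables.
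\end{lemma}

\begin{proof}
(i) Let $v$ be a competitor for the limit $u$, and let $w=\bar uv$. Then $u_jw$ is a competitor for $u_j$. Its energy converges to that of $v$, because $\delta(u_jw)=w(y)\delta u_j+u_j(x)\delta w$.

(ii) A perturbation $W$ with trace $w$ changes the integral by $2\langle(-\Delta)^{p/2}u,w\rangle+\int|\nabla W|^2d\mathfrak m$. For fixed $w$, the infimum of this quantity is $\int(\lambda_{u+w}-\lambda_u)$.

(iii) Suppose that $V$ lowers the energy of the extension in the remaining variables. Let $\tau$ be the extra variable and $t(\tau)=\min\{1,R-|\tau|\}$. The competitor $V(\cdot/t(\tau))$ on $\{|\tau|<R\}$ gains an amount proportional to $R-1$, at a finite cost independent of $R$. This contradicts (ii).
\end{proof}

\subsection{Estimates that are uniform in $s$}

\begin{lemma}\label{unif}
The following statements hold for maps into $\Sp^1$, with constants independent of $s$.
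\begin{itemize}
\item[(a)] If $|\delta u|\le|x-y|/t$ for a given $x$ and all $y$, then $\lambda_u(x)\le Ct^{-p}$.
\item[(b)] For $\sigma\in(0,1)$,
\[
\int_{B_t}\lambda_u\le\int_{B^+_{(1+\sigma)t}}|\nabla U|^2d\mathfrak m+C_\sigma t^{n-p},\qquad
\int_{B_t^+}|\nabla U|^2d\mathfrak m\le\int_{B_{(1+\sigma)t}}\lambda_u+C_\sigma t^{n-p}.
\]
\item[(c)] Let $s_j\to1$, and let $u_j$ be minimizing for $s_j$ in an open set, with locally equibounded gradients. Then a subsequence converges there in $C^1_{\rm loc}$ to a map that is locally $e^{i\phi}$ with $\phi$ harmonic.
\item[(d)] For $v\in W^{1,p}_{\rm loc}$ and $\sigma\in(0,1)$, we have $\int_{B_1}\lambda_v\le(1+o(1))\int_{B_{1+\sigma}}|\nabla v|^p+C_\sigma$ as $s\to1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is a direct integration. For (b), test the equation of $U$ with $\eta U$, where $\eta$ is a radial cutoff:
\begin{equation}\label{ext}
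\int_{\R^n}\eta\lambda_u=\int\eta|\nabla U|^2d\mathfrak m+\frac12\int\nabla|U|^2\cdot\nabla\eta\,d\mathfrak m .
\end{equation}
Integrate the last term by parts, and use $|U|\le1$ and $\mathfrak m(B_t^+)\le Ct^{n+\kappa}$.

In (c), by the equation and (a), $(-\Delta)^{p_j/2}(\eta u_j)$ is bounded for every cutoff $\eta$. Since $p_j\ge7/4$, the maps $\eta u_j$ are bounded in $C^{1,1/2}$. A limit therefore solves $-\Delta u=|\nabla u|^2u$.

For (d), let $H$ be the convex function equal to $t^2$ on $[0,2]$ and to $4t-4$ on $[2,\infty)$. By Jensen's inequality,
\[
|v(x+h)-v(x)|^2\le\int_0^1H(|h\cdot\nabla v(x+th)|)\,dt .
\]
We use this for $|h|<\sigma$, and $|\delta v|\le2$ otherwise. As $\nabla v$ has rank at most one,
\[
\frac12\int K(h)H(|h\cdot\nabla v|)\,dh=|\nabla v|^p\cdot\frac12\int K(h)H(|h_1|)\,dh,
\]
and the last factor tends to $1$.
\end{proof}

\section{Minimizing cones in dimension three}\label{seccones}

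In this section $u:\R^3\to\Sp^1$ is a minimizing cone, $s$ is close to $1$, and $c,C$ are absolute constants. For $\omega,\omega'\in\Sp^2$ we write $\varrho=|\omega-\omega'|$ and $D_t(\omega)=B_t(\omega)\cap\Sp^2$. A prime denotes evaluation at $\omega'$, and $\delta f=f-f'$.

\subsection{The first variation on the sphere}

By homogeneity, $\lambda_u(\omega)=\frac12\int_{\Sp^2}k(\varrho)|\delta u|^2d\omega'$, where $k=\int_0^\infty K(\omega-t\omega')t^2dt$. The substitution $t=e^{2\tau}$, $\sigma=2\sinh\tau$ gives
\begin{equation}\label{k}
k(\varrho)=c_{3,s}\int_\R\frac{G(\sigma)\,d\sigma}{(\sigma^2+\varrho^2)^{(3+p)/2}},\qquad G(2\sinh\tau)=\frac{\cosh((1+\kappa)\tau)}{\cosh\tau}.
\end{equation}
We have $1\le G\le C(1+|\sigma|)^\kappa$. The concavity of $\tanh$ on $[0,\infty)$ gives $0\le\sigma G_\sigma\le\kappa\sigma^2G$. Define
\[
\tilde k:=\frac{4k+\varrho k_\varrho}{\kappa},\qquad \tilde\lambda(\omega):=\frac12\int_{\Sp^2}\tilde k\,|\delta u|^2d\omega'.
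\]
By scaling, $\tilde k$ is given by \eqref{k} with $G+\sigma G_\sigma/\kappa$ in place of $G$. Hence
\begin{equation}\label{kbounds}
c\kappa\varrho^{-2-p}\le k\le C\kappa\varrho^{-2-p},\qquad k\le\tilde k\le(1+C\varrho^2)k,\qquad \varrho|k_\varrho|+\varrho|\tilde k_\varrho|\le Ck .
\end{equation}

Let $\zeta$ be a stereographic coordinate, with conformal factor $\varpi=2/(1+|\zeta|^2)$. We identify a vector field with a complex function $Y(\zeta)$, and we set
\[
\partial_\varpi Y:=\partial Y+2Y\partial\log\varpi,\qquad \mathcal DY:=\partial Y+(\partial Y)'-2\,\frac{\delta Y}{\delta\zeta}.
\]

\begin{lemma}\label{hopf}
For every smooth vector field $Y$ on $\Sp^2$,
\begin{equation}\label{H}
\kappa\int_{\Sp^2}\tilde\lambda\,\partial_\varpi Y\,d\omega=\frac14\iint_{\Sp^2\times\Sp^2}\varrho k_\varrho\,|\delta u|^2\,\mathcal DY\,d\omega d\omega'.
\end{equation}
\end{lemma}

\begin{proof}
For a $0$-homogeneous map $g$, the last term in \eqref{ext} vanishes. Thus $F(g):=\int_{\Sp^2}\lambda_g$ equals the weighted Dirichlet integral $D$ of its extension on the half-sphere $\Sp^3_+$. The extension minimizes $D$ among maps with trace $g$.

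Extend the flow $\Psi_t$ of $Y$ to a smooth flow of the closed half-sphere. On the half-sphere of radius $\rho$, deform $U$ by $\Psi_{t\eta(\rho)}$, where $0\le\eta\in C_c^\infty(0,\infty)$. The radial derivative contributes $O(t^2)$, so Lemma \ref{minim}(ii) gives $\frac d{dt}\big|_0D(U\circ\Psi_t)=0$. Since $F(u\circ\Psi_t)\le D(U\circ\Psi_t)$, with equality at $t=0$, the derivative of $F$ vanishes too:
\[
\iint|\delta u|^2\big[k\,(\dive Y+(\dive Y)')+k_\varrho\dot\varrho\big]=0 .
\]
Now $\dive Y=2\operatorname{Re}\partial_\varpi Y$. From $\varrho=|\delta\zeta|\sqrt{\varpi\varpi'}$ we get
\[
\dot\varrho/\varrho=\tfrac12\operatorname{Re}\big[\partial_\varpi Y+(\partial_\varpi Y)'-\mathcal DY\big].
\]
This proves the real part of \eqref{H}. Replacing $Y$ by $iY$ gives the imaginary part.
\end{proof}

Observe that $\mathcal DY=-2\bar\partial Y\,\overline{\delta\zeta}/\delta\zeta+O(|\delta\zeta|)$ and $\varrho k_\varrho=(-4+O(\kappa))k$. Suppose that $s_j\to1$ and $u_j\to e^{i\phi}$ in $C^1$ on the closure of a smooth region $A$ of the chart. Then the kernel concentrates on the diagonal, and averaging over the direction of $\delta\zeta$ gives
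\begin{equation}\label{Hlim}
\frac14\iint_{A\times A}\varrho k_\varrho|\delta u_j|^2\,\mathcal DY\longrightarrow 8\int_A(\partial\phi)^2\,\bar\partial Y\,d^2\zeta .
\end{equation}
The same computation applies to blow-ups.

\subsection{A universal energy bound}

We set $\nu:=\kappa\lambda_u\,d\omega$, $M:=\nu(\Sp^2)$, and
\[
\Pi(\omega,t):=t^p\int_{\Sp^2}\frac{d\nu(\omega')}{(t+\varrho)^2}\qquad(0<t\le1).
\]

\begin{lemma}\label{dens}
If $\omega\in S(u)\cap\Sp^2$, then $\nu(D_t(\omega))\ge ct^\kappa$ for all $t\le1$. Moreover, for every $\omega\in\Sp^2$,
\begin{equation}\label{Pimon}
\Pi(\omega_1,t)\le C\big(\Pi(\omega,T)+1\big)\qquad\text{if }t\le T\le1\text{ and }\omega_1\in D_T(\omega).
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity and Lemma \ref{unif}(b), for small $t$,
\begin{equation}\label{nuTheta}
t^{-\kappa}\nu(D_t(\omega))\le C\kappa\big(\Theta_u(\omega,4t)+1\big),\qquad
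\kappa\Theta_u(\omega,t)\le Ct^{-\kappa}\nu(D_{4t}(\omega))+C\kappa .
\end{equation}
Monotonicity then gives $t^{-\kappa}\nu(D_t(\omega_1))\le CT^{-\kappa}\nu(D_T(\omega_1))+C\kappa$. Summing over dyadic annuli gives \eqref{Pimon}.

If $\omega$ is singular, a tangent map $v$ at $\omega$ is a smooth nonconstant function $g$ of the angle around $\R\omega$. Its oscillation is at least $1$. Otherwise the phase $\phi$ would vary by less than $\pi$, and the equation $\mathrm{p.v.}\int K\sin\delta\phi\,dy=0$ would fail at a maximum point. Integrating in the other variables, we obtain
\[
\kappa\int_{B_1}\lambda_v\ge c\kappa\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{|g(\theta)-g(\theta')|^2}{|\theta-\theta'|^{1+p}}\,d\theta d\theta'\ge c\,(\operatorname{osc}g)^2\ge c .
\]
The second inequality is the Sobolev embedding with its dependence on $s$, see \cite[Lemma 2.8]{CFP24}. By Lemma \ref{unif}(b), $\kappa\Theta_u(\omega)\ge c$. Now \eqref{nuTheta} proves the first assertion.
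\end{proof}

\begin{lemma}\label{grad}
For every $A$ there are $C_A$ and $s_A<1$ such that the following holds for $s\ge s_A$. If $\Pi(\omega,T)\le A$ and $D_T(\omega)\cap S(u)=\varnothing$, then $|\nabla u(\omega)|\le C_A/T$.
\end{lemma}

\begin{proof}
Otherwise the usual point selection gives $s_j\to1$, cones $u_j$, points $\omega_j$, and scales $t_j=1/|\nabla u_j(\omega_j)|\to0$ with the following property. For each $R\ge1$ and $j$ large, $|\nabla u_j|\le2/t_j$ on $D_{Rt_j}(\omega_j)$ and, by \eqref{Pimon}, $\Pi(\omega_j,Rt_j)\le C(A+1)$. By Lemma \ref{unif}(c), the blow-ups at scale $t_j$ subconverge to $e^{i\phi}$, where $\phi$ is harmonic with bounded gradient. So $\phi$ is affine and $|\nabla\phi|=1$.

Center the coordinate $\zeta$ at $\omega_j$. We apply \eqref{H} with
\[
\ep=Rt_j,\qquad Y=\ep^p\chi(|\zeta|/\ep)/\zeta,
\]
where $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. This field is smooth on $\Sp^2$, and the left-hand side of \eqref{H} is bounded by $C\Pi(\omega_j,\ep)$.

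On the right-hand side, by \eqref{Hlim} at scale $\ep$, the contribution of $\{|\zeta|,|\zeta'|\le2\ep\}$ tends in modulus to $8\pi R^2$. The pairs with $|\zeta|\le\ep$ and $|\zeta'|\ge2\ep$, or conversely, contribute at most $C\kappa$, since $|\mathcal DY|\le C\ep^{p-2}$ there. For the remaining pairs we have $|\zeta|,|\zeta'|\ge\ep$. With $a=|\omega-\omega_j|$,
\[
|\mathcal DY|=\ep^p\Big|\frac1\zeta-\frac1{\zeta'}\Big|^2=\frac{4\ep^p\varrho^2}{(aa')^2}.
\]
Using only $|\delta u_j|\le2$, their contribution is at most
\[
C\ep^p\iint_{c\ep\le a\le a'}\frac{\kappa\varrho^{-p}}{(aa')^2}\,d\omega'd\omega\le C\ep^p\int_{a\ge c\ep}a^{-2-p}\,d\omega\le C .
\]
Thus $8\pi R^2\le C(A+1)$ for every $R$, which is absurd.
\end{proof}

Next we glue $u$ to a competitor, across a layer whose thickness is the local scale of regularity.

\begin{lemma}\label{glue}
Let $v:\R^3\to\Sp^1$ have locally finite energy. Let $\ell:\Sp^2\to[0,1/10]$ be $1$-Lipschitz, with $1/\ell$ integrable, and extend it as a $0$-homogeneous function. Set $T=\{||x|-1|\le2\ell(x)\}$, and let $W\subset\Sp^2$ be measurable. Suppose that, for $x\in T$,
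\[
|\delta u|+|\delta v|\le A|x-y|/\ell(x)\quad\text{for all }y,\qquad |u(x)-v(x)|\le1/4\quad\text{if }x/|x|\notin W .
\]
Then
\[
\frac M{1+\kappa}=\kappa\int_{B_1}\lambda_u\le\kappa\int_{B_1}\lambda_v+C_A\int_W\frac1\ell+C_A\kappa\int_{\Sp^2}\frac1\ell .
\]
\end{lemma}

\begin{proof}
Let $\eta=\min\{1,(1-|x|)_+/\ell\}$ and $f=(1-\eta)u+\eta v$. For $b\in\C$ with $|b|<1/2$, let $w_b$ be the radial projection of $f$ from $b$ onto $\Sp^1$. Then $w_b=u$ outside $B_1$. For $x\in T$,
\[
|\delta w_b|\le\frac{C|\delta f|}{|f(x)-b|}\le\frac{C_A|x-y|}{\ell(x)|f(x)-b|},\qquad\text{so}\qquad\lambda_{w_b}(x)\le C_A\ell^{-p}|f(x)-b|^{-p}.
\]
The average in $b$ of $|f(x)-b|^{-p}$ is at most $C/\kappa$. It is at most $C$ if $x/|x|\notin W$, since then $|f(x)|\ge3/4$. Hence, for some $b$,
\[
\kappa\int_T\lambda_{w_b}\le C_A\int_W\ell^{-s}+C_A\kappa\int_{\Sp^2}\ell^{-s}.
\]
Now let $x\notin T$. In the ball of radius $c\,||x|-1|$ about $x$, the map $w_b$ agrees with $v$ if $|x|<1$, and with $u$ if $|x|>1$. So $\lambda_{w_b}(x)$ differs from $\lambda_v(x)$, or from $\lambda_u(x)$, by at most $C\kappa\,||x|-1|^{-p}$. For $|x|\ge2$ the difference is at most $C\kappa|x|^{-3-p}$. These errors have integral at most $C\kappa\int\ell^{-s}$. We conclude from $\int(\lambda_{w_b}-\lambda_u)\ge0$.
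\end{proof}

\begin{lemma}\label{universal}
We have $M\le C$. If $d:=\min\{1,\dist(\cdot,S(u)\cap\Sp^2)\}$, then on $\Sp^2$
\begin{equation}\label{gradd}
|\nabla u|\le C/d,\qquad\mathcal H^2(\{d<t\})\le Ct^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(\omega)$ be the supremum of the $t\le1/10$ such that $u$ is smooth with $|\nabla u|\le1/t$ in $B_t(\omega)$, and let $\ell=0$ at singular points. This function is $1$-Lipschitz.

Suppose that $\Pi(\omega,t)$ is below a small absolute constant. Then $D_t(\omega)$ contains no singular point by Lemma \ref{dens}, and $\ell(\omega)\ge ct$ by \eqref{Pimon} and Lemma \ref{grad}. On the other hand,
\[
\int_{\Sp^2}\Pi(\omega,t)\,d\omega\le CMt^p\log(2/t)\le CMt^{3/2}.
\]
Therefore $\mathcal H^2(\{\ell<t\})\le CMt^{3/2}$ for $t\le c$, and hence $\int1/\ell\le C+CM^{2/3}$. Lemma \ref{glue} with $v\equiv1$ and $W=\Sp^2$ gives $M\le C+CM^{2/3}$, so $M\le C$.

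Now $\Pi\le C$ everywhere, by \eqref{Pimon} with $T=1$. Thus \eqref{gradd} follows from Lemma \ref{grad} and from $\ell\le d$.
\end{proof}

\subsection{Reduction to two rays}

\begin{lemma}\label{tworays}
Let $u_j$ be nonconstant minimizing cones, with $s_j\to1$. For $j$ large, $u_j$ has exactly two singular points on $\Sp^2$. Their degrees are $1$ and $-1$, and their distance tends to $2$.
\end{lemma}

\begin{proof}
We pass to subsequences freely.

\emph{Step 1: the limit.} The measures $\nu_j$ converge to a finite measure $\nu_\infty$, and the sets $S(u_j)\cap\Sp^2$ converge to a compact set. By Lemma \ref{dens}, each point of this set is an atom of mass at least $c$. So the set is finite, say $\{a_i\}$. By \eqref{gradd} and Lemma \ref{unif}, $\nu_\infty$ is supported on it, and $u_j\to u_\infty=e^{i\phi}$ in $C^1$ away from it. Here $\phi$ is locally harmonic, and $\partial\phi$ has at most simple poles.

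The set $\{a_i\}$ is not empty. Otherwise $u_\infty$ would be constant, $u_j$ would have small oscillation, and the maximum principle used in Lemma \ref{dens} would make $u_j$ constant.

Center $\zeta$ at $a_i$, and let $c_i$ be the residue of $\partial\phi$. In \eqref{H} take $Y=\zeta\chi$, where $\chi$ is a cutoff equal to $1$ near $0$ and vanishing near the other poles. We have $\mathcal DY=0$ when both points are near the same pole, and pairs at a fixed positive distance contribute $O(\kappa)$. By \eqref{kbounds} and \eqref{Hlim},
\[
\nu_\infty(\{a_i\})=8\int(\partial\phi)^2\zeta\,\bar\partial\chi\,d^2\zeta=-8\pi c_i^2 .
\]
Thus $c_i$ is imaginary and nonzero. If $q_i$ is the degree of $u_\infty$ at $a_i$, then $c_i=q_i/(2\sqrt{-1})$. Consequently $\nabla\phi$ is divergence free across the poles, and
\begin{equation}\label{qsq}
q_i\ne0,\qquad\sum_i q_i=0,\qquad M_j\to2\pi\sum_i q_i^2 .
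\end{equation}

\emph{Step 2: reconnecting the rays.} List the points of positive degree as $a_1^+,\dots,a_Q^+$, and those of negative degree as $a_1^-,\dots,a_Q^-$. Each $a_i$ is repeated $|q_i|$ times, and the orders are arbitrary. Let $\Gamma_\infty$ be the cycle formed by the rays $\R_+a_i$ with multiplicities $q_i$. Inside $B_{1/2}$, replace it by polygonal arcs from $a_l^-/2$ to $a_l^+/2$ that meet only at endpoints. Call the resulting cycle $\Gamma$. The total length $\mathcal L$ of the arcs can be taken arbitrarily close to $\frac12\sum_l|a_l^+-a_l^-|$.

The Biot--Savart field $\frac12\int_\Gamma dy\times(x-y)/|x-y|^3$ is divergence free and has curl $2\pi\Gamma$. It is therefore the phase gradient of a map $v$ into $\Sp^1$. The field of $\Gamma_\infty$ is $\nabla\phi$, because the difference is harmonic in $\R^3$ and homogeneous of degree $-1$. Hence $v\bar u_\infty$ has a smooth phase outside $\overline B_{1/2}$. We multiply $v$ by a smooth map so that $v=u_\infty$ outside $B_{3/4}$.

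The field of a segment or ray $I$ is bounded by $1/\dist(\cdot,I)$. Only one such term is singular away from the vertices of $\Gamma$. In the limit $s\to1$, balls of radius $\sigma$ about the vertices contribute $O(\sigma)$ to $\kappa\int|\nabla v|^p$. Lemma \ref{unif}(d) thus gives
\[
\limsup_{s\to1}\ \kappa\int_{B_1}\lambda_v\le2\pi\Big(\frac12\sum_iq_i^2+\mathcal L\Big).
\]
Apply Lemma \ref{glue} with
\[
\ell_j=\min\big\{1/10,\ \dist\big(\cdot,(S(u_j)\cap\Sp^2)\cup\{a_i\}\big)\big\},\qquad W_j=\{|u_j-u_\infty|>1/4\}.
\]
By \eqref{gradd} the functions $1/\ell_j$ are equi-integrable, and $\mathcal H^2(W_j)\to0$. So the error terms tend to zero. With \eqref{qsq} we obtain
\[
\sum_iq_i^2\le\sum_l|a_l^+-a_l^-|\le2Q=\sum_i|q_i| .
\]
Hence $|q_i|=1$ for all $i$. Since the orders were arbitrary, each positive point is antipodal to each negative point. So there are exactly two points, and $M_j\to4\pi$.

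\emph{Step 3: one ray near each point.} Step 2 applies to any sequence of nonconstant minimizing cones, and in particular to tangent maps of the $u_j$. Since $\Theta_{u_j}(x)\le\Theta_{u_j}(x,t)\le\Theta_{u_j}(0)$, we deduce that
\[
\kappa_j\Theta_{u_j}(x,t)\to4\pi\qquad\text{uniformly for }x\in S(u_j),\ t>0 .
\]
Suppose that two singular points on $\Sp^2$ are at distance $t_j\to0$. Blow up at one of them at scale $t_j$, and let $\mu$ be a limit of the measures $\kappa_j\lambda\,dx$ of the rescaled maps. By Lemma \ref{unif}(b), $\mu(B_t(x))=4\pi t$ for all $t>0$ and all $x$ on two parallel lines at distance $1$. The ball $B_R$ contains $4R-O(1)$ disjoint balls of radius $1/2$ centered on these lines. Thus $8\pi R-O(1)\le4\pi R$, which is false for large $R$.
\end{proof}

\subsection{Rigidity (proof of Proposition \ref{cones})}

By Lemma \ref{tworays}, for $s$ close to $1$ we may assume that the singular points on $\Sp^2$ are $(\sin\vartheta,0,\pm\cos\vartheta)$, with $\vartheta\ge0$ small. Choose a diffeomorphism $\Phi$ of $\Sp^2$ that sends the poles to these points, is a rotation on each cap $\{\pm\omega_3\ge1/2\}$, and satisfies $\|\Phi-\id\|_{C^2}\le C\vartheta$.

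Write $\omega_1+i\omega_2=re^{i\theta}$. Up to conjugating $u$, by \eqref{gradd} we have
\[
u\circ\Phi=e^{i(\theta+\psi)},\qquad|\nabla\psi|\le C/r,
\]
with $\psi$ single valued. Let $k_\Phi$ and $\tilde k_\Phi$ be the pullbacks of the two kernels, Jacobians included. By \eqref{kbounds} they differ from $k$ and $\tilde k$ by at most $C\vartheta k$. They coincide with them when both points lie in the same cap. The quantity $N:=\iint k\,|\delta\psi|^2$ is finite, since $p<2$.

\emph{Step 1: distant pairs are negligible.} Fix an absolute $c_0>0$ such that $|\delta\theta|+|\delta\psi|\le1$ when $\varrho\le c_0\max\{r,r'\}$, for a suitable branch of $\delta\theta$. Call the other pairs \emph{distant}. We claim that
\begin{equation}\label{distant}
\iint_{\text{distant}}k\,|\delta\psi|^2\le C\kappa N .
\end{equation}
Use the stereographic coordinate centered at a pole. For $l\in\mathbb Z$, let $A_l=\{e^{l-1}<|\zeta|<e^{l+1}\}$, and let $N_l$ be the part of $N$ coming from $A_l\times A_l$. Then $\sum_lN_l\le2N$. We use the fractional Poincar\'e inequality of \cite{BBM}, whose constant is of order $\kappa$. After scaling it gives
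\[
\fint_{A_l}\Big|\psi-\fint_{A_l}\psi\Big|^2\le Ce^{\kappa|l|}N_l .
\]
Consecutive annuli overlap. Hence, for $a\le b$,
\[
\fint_{A_a}\fint_{A_b}|\delta\psi|^2\le C(1+b-a)\,e^{\kappa\max\{|a|,|b|\}}\sum_{l=a}^bN_l .
\]
On distant pairs in $A_a\times A_b$, \eqref{kbounds} gives
\[
k\,|A_a|\,|A_b|\le C\kappa\,e^{-(b-a)}e^{-\kappa\max\{|a|,|b|\}}.
\]
Summing over $a$ and $b$ proves \eqref{distant}.

\emph{Step 2: $N\le C\vartheta^2$.} Away from the poles,
\[
\mathrm{p.v.}\int k_\Phi\sin(\delta\theta+\delta\psi)\,d\omega'=0,\qquad \mathrm{p.v.}\int k\sin\delta\theta\,d\omega'=0 .
\]
The first identity is the equation for $u$, and the second holds by symmetry. Both can be tested with $\psi$, because cutting off $\psi$ at distance $\rho$ from the poles changes it by a function of energy $O(\rho^\kappa\log^2\rho)$. Therefore
\[
\iint k_\Phi\big(\sin(\delta\theta+\delta\psi)-\sin\delta\theta\big)\delta\psi=\iint(k-k_\Phi)\sin\delta\theta\,\delta\psi .
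\]
The factor multiplying $k_\Phi$ on the left is at least $-|\delta\psi|^2$ on distant pairs, and at least $\frac12|\delta\psi|^2$ on the others. By \eqref{distant}, the left-hand side is at least $N/4$. Where $k\ne k_\Phi$ we have $|\sin\delta\theta|\le C\varrho$. Since $\iint k\varrho^2\le C$, the right-hand side is at most $C\vartheta N^{1/2}$. So $N\le C\vartheta^2$.

\emph{Step 3: balancing.} The field $Y=\nabla\omega_1$ is a quadratic polynomial in $\zeta$, so $\mathcal DY=0$. Its divergence is $-2\omega_1$. Hence \eqref{H} gives $\int\omega_1\tilde\lambda=0$, that is,
\[
\iint\tilde k_\Phi\big(1-\cos(\delta\theta+\delta\psi)\big)\Phi_1(\omega)=0 .
\]
By symmetry, also $\iint\tilde k\,(1-\cos\delta\theta)\,\omega_1=0$. We have $\Phi_1=\sin\vartheta+\omega_1+O(\vartheta r)$. Both $|e^{i\delta\theta}-1|$ and $|e^{i(\delta\theta+\delta\psi)}-1|$ are at most $C\min\{1,\varrho/r\}$. Subtracting the two identities, we find
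\[
\sin\vartheta\int_{\Sp^2}\tilde\lambda\le C\vartheta\iint k\,r\min\{1,\varrho/r\}^2+C\iint k\varrho\,|\delta\psi|\le C\vartheta+CN^{1/2}\le C\vartheta .
\]
But $\int\tilde\lambda\ge M/\kappa\ge c/\kappa$. For small $\kappa$ this forces $\vartheta=0$, and then $N=0$. Thus $u$ is a flat vortex. \qed

\medskip
Proposition \ref{cones}, Lemma \ref{minim} and Theorem \ref{MPS}(iv) give the following consequence in every dimension.

\begin{cor}\label{strata}
Let $s\in(s_0,1)$. A nonconstant minimizing cone in $\R^n$ whose spine has dimension at least $n-3$ is a flat vortex. If $u$ is minimizing, the set $Z(u)$ of singular points at which no tangent map is a flat vortex has dimension at most $n-4$, and is empty if $n=3$.
\end{cor}

\section{The linearized problem at a flat vortex}\label{seclin}

From now on $n\ge3$, $s\in(s_0,1)$ and $\beta\in(p/2,1)$ are fixed, and constants may depend on them. Note that $\beta>s$. We write $x=(z,\zeta)$ with $\zeta=re^{i\theta}$, and we set
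\[
P:=\{r=0\},\qquad\mu(x):=(1+|x|)^\beta+\log_+(1/r).
\]
A function is \emph{axial} if it depends only on $(z,r)$. We identify $\R^2$ with $P^\perp$.

\subsection{Jacobi fields}

For a bi-Lipschitz map $\Phi$ close to the identity, let $K_\Phi:=K(\delta\Phi)\det D\Phi(x)\det D\Phi(y)$. Let $\psi$ be a bounded $C^\beta$ function. For a Lipschitz vector field $X$ and a Lipschitz function $\varphi$, both with compact support, define
\begin{equation}\label{F}
\mathcal F(\Phi,\psi)[X,\varphi]:=\iint\frac d{dt}\Big|_{0}\Big[\big(1-\cos(\delta\theta+\delta\psi+t\,\delta\varphi)\big)K_{\Phi+tX}\Big]dxdy .
\end{equation}
This is the first variation of the energy of $v=(u_\star e^{i\psi})\circ\Phi^{-1}$, along the field $X\circ\Phi^{-1}$ and the phase $\varphi\circ\Phi^{-1}$.

Let $\mathcal B(w,\psi)[X,\varphi]$ be obtained by differentiating the integrand of \eqref{F} at $(\id,0)$ in the direction $(w,\psi)$. We allow any $\psi$ with $[\psi]_{C^\beta(\R^n)}<\infty$, and any continuous vector field $w$ with
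\begin{equation}\label{class}
|\nabla^2w|\le C(r^{-1}+r^{\beta-1})\qquad\text{in }\R^n\setminus P .
\end{equation}
Such a field satisfies $|\nabla w|\le C\mu$ and $|\delta w|\le C(\mu(x)+\mu(y))|x-y|$. Since $|\delta u_\star|\le2|x-y|/\max\{r_x,r_y\}$, the integral defining $\mathcal B$ converges absolutely. It vanishes when $w$ is an infinitesimal isometry and $\psi$ is constant.

We introduce
\[
L\xi(x):=\mathrm{p.v.}\int K\cos\delta\theta\ \delta\xi\,dy,\qquad\tilde K:=K\,\frac{\cos^2\delta\theta}{r_xr_y}.
\]
For real $\xi$,
\begin{equation}\label{Lform}
L\xi=\operatorname{Re}\big(\bar u_\star(-\Delta)^{p/2}(u_\star\xi)\big)-\lambda_{u_\star}\xi .
\end{equation}
Thus, away from $P$, the operator $L$ is $(-\Delta)^{p/2}$ plus smooth terms of lower order, and the usual interior estimates apply.

The part of $\xi$ with angular frequency one can be written as $a\cdot\nabla\theta$, where $a:=2r^2\fint\xi\,\nabla\theta\,d\theta$ is axial and $\R^2$-valued. We call $\xi$ a \emph{Jacobi field} if
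\begin{equation}\label{J}
L\xi=0\ \text{ in }\R^n\setminus P,\qquad\iint\tilde K\,\delta a\,\delta\chi=0\ \text{ for all axial }\chi\in C_c^\infty(\R^n).
\end{equation}
In the second condition $\chi$ need not vanish on $P$. This is where the stationarity of the vortex set enters.

\begin{lemma}\label{jacobi}
We have $\mathcal F(\id,0)=0$. If $\mathcal B(w,\psi)=0$, then $\xi:=\psi-w\cdot\nabla\theta$ is a Jacobi field.
\end{lemma}

\begin{proof}
First replace $K$ by a smooth radial kernel with compact support, and let $\Phi$, $\psi$, $w$ and the tests be smooth. With $Y=D\Phi^{-1}X$,
\[
\tfrac d{dt}\big|_0K_{\Phi+tX}=\dive_x(Y(x)K_\Phi)+\dive_y(Y(y)K_\Phi).
\]
Since $u_\star\in W^{1,1}_{\rm loc}$, we can integrate by parts:
\[
\mathcal F(\Phi,\psi)[X,\varphi]=2\int\big(\varphi-Y\cdot\nabla(\theta+\psi)\big)I\,dx,\qquad I:=\int K_\Phi\sin(\delta\theta+\delta\psi)\,dy .
\]
At $(\id,0)$ we have $I=0$ by symmetry. The same integration by parts shows that the derivative of $I$ in the direction $(w,\psi)$ is $L\xi$. Hence
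\begin{equation}\label{BL}
\mathcal B(w,\psi)[X,\varphi]=2\int(\varphi-X\cdot\nabla\theta)\,L\xi\,dx .
\end{equation}
Because $\int K\cos\delta\theta\,dy=O(r)$, the function $L\xi$ is locally bounded in terms of local sup norms of $w$ and $\psi$. So \eqref{BL} extends to our class of $(w,\psi)$.

Let $X$ be axial and $\R^2$-valued, and let $\varphi=0$. As $L$ commutes with rotations about $P$, we may replace $\xi$ by $a\cdot\nabla\theta$. Translation invariance gives $L\nabla\theta=0$, so
\[
L(a\cdot\nabla\theta)(x)=\int K\cos\delta\theta\ \delta a\cdot\nabla\theta(y)\,dy .
\]
The average of $\nabla\theta(x)\otimes\nabla\theta(y)$ under the diagonal action of $O(2)$ is $\cos\delta\theta/(2r_xr_y)$ times the identity. Therefore
\begin{equation}\label{BK}
\mathcal B(w,\psi)[X,0]=-\frac12\iint\tilde K\,\delta a\cdot\delta X .
\end{equation}
Finally, take smooth truncations of $K$ at $0$ and at infinity, and remove them by dominated convergence. We do this in $\mathcal F(\id,0)=0$, in \eqref{BK}, and in \eqref{BL} with $X=0$ and $\spt\varphi\cap P=\varnothing$.
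\end{proof}

\subsection{A Liouville theorem}

We first find the homogeneous solutions. For an integer $m\ge0$ and $-2<\operatorname{Re}\gamma<p$, a classical Fourier computation gives $(-\Delta)^{p/2}(r^\gamma e^{im\theta})=c_m(\gamma)r^{\gamma-p}e^{im\theta}$. With $\alpha=p/2$ and $\sigma=\gamma+\kappa/2$,
\[
c_m(\gamma)=2^p\frac{\Gamma(\frac{m+1+\alpha+\sigma}2)\Gamma(\frac{m+1+\alpha-\sigma}2)}{\Gamma(\frac{m+1-\alpha+\sigma}2)\Gamma(\frac{m+1-\alpha-\sigma}2)}
=C_m\prod_{l\ge0}\frac{1-\sigma^2/(m+1-\alpha+2l)^2}{1-\sigma^2/(m+1+\alpha+2l)^2},
\]
where $C_m>0$. By \eqref{Lform},
\[
L(r^\gamma e^{im\theta})=\Lambda_m(\gamma)r^{\gamma-p}e^{im\theta},\qquad\Lambda_m(\gamma):=\tfrac12\big(c_{m+1}(\gamma)+c_{|m-1|}(\gamma)\big)-c_1(0).
\]
As a function of $\sigma^2$, the product has interlacing real zeros and poles. Each factor has argument equal to minus the angle subtended by an interval, and these intervals are disjoint. So $c_m$ and $\Lambda_m$ map the upper half-plane into the lower one. Consequently $\Lambda_m$ vanishes only for real $\sigma^2$, and it has negative derivative in $\sigma^2$ on $(-\infty,(1+\alpha)^2)$.

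We have $\Lambda_0(0)=\Lambda_1(-1)=0$. Moreover, $c_m(1)$ increases with $m\ge1$, and $\Lambda_2(1)\to3$ as $s\to1$. Increasing $s_0$ if necessary, $\Lambda_m(1)>0$ for all $m\ge2$. Hence the zeros with $|\operatorname{Re}\gamma|\le1$ are simple, and they are
\begin{equation}\label{roots}
\gamma=0,-\kappa\ \ (m=0),\qquad\gamma=-1,s\ \ (m=1),\qquad\text{none}\ \ (m\ge2).
\end{equation}
By monotonicity we also have
\begin{equation}\label{signs}
\Lambda_1(1)<0,\qquad\Lambda_m(-\kappa/2)>\Lambda_m(0)\ge0\quad(m\ne1).
\end{equation}

An \emph{infinitesimal motion} is a function $c+(b+Az)\cdot\nabla\theta$, with $c\in\R$, $b\in\R^2$ and $A:\R^{n-2}\to\R^2$ linear. These are the phase derivatives of smooth families of flat vortices. By the symmetries of the kernels, they satisfy \eqref{J}.

\begin{prop}\label{liouville}
Let $\xi=w\cdot\nabla\theta$ be a Jacobi field, with $w$ as in \eqref{class}. Then $\xi$ is an infinitesimal motion.
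\end{prop}

\begin{proof}
Let $W$ be a second difference of $w$ along two fixed vectors of $P$. Then $W\cdot\nabla\theta$ is a Jacobi field. By \eqref{class}, uniformly in $z$,
\begin{equation}\label{W}
|W|\le C(1+r)^{\beta-1},\qquad|\nabla W|\le C\big(1+\log_+(1/r)\big).
\end{equation}
We first show that $W\cdot\nabla\theta=0$.

\emph{Step 1: frequencies $m\ne1$.} Let $g(z,r)$ be a real Fourier coefficient of $W\cdot\nabla\theta$ of frequency $m\ne1$, so that $L(g\cos m\theta)=0$. The term $W(z,0)\cdot\nabla\theta$ does not contribute to $g$. By \eqref{W}, $g=O(|\log r|)$ as $r\to0$ and $g\to0$ as $r\to\infty$, uniformly in $z$.

Let $b=1+r^{-\kappa/2}$, and suppose that $t:=\sup g/b>0$. After translating in $z$ and passing to a limit, the supremum is attained at a point with $r>0$ and $\theta=0$. At this point
\[
L\big((tb-g)\cos m\theta\big)=-\int K\cos\theta_y\,\cos(m\theta_y)\,(tb-g)(y)\,dy\le0 .
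\]
Indeed, $K$ is a power series in $\cos\theta_y$ with nonnegative coefficients, so the angular integral is nonnegative. But the left-hand side equals $tL(b\cos m\theta)$, which is positive by \eqref{signs}. So $g\le0$, and likewise $-g\le0$.

\emph{Step 2: frequency one.} Let $g$ be a component of the axial function $a$ associated with $W\cdot\nabla\theta$. Given $\ep>0$, we have $g\le\ep$ for $r\ge R$, if $R$ is large. Set $\tilde Lb:=\mathrm{p.v.}\int\tilde K\,\delta b\,dy$. By scaling and by the proof of Lemma \ref{jacobi},
\[
\tilde L|z|^2=-C_0r^{-p},\qquad\tilde Lr^2=\Lambda_1(1)r^{-p}.
\]
Let $b=|z|^2+A(R_1^2-r^2)_+$. For $r\le R\le R_1/2$,
\[
r^p\tilde Lb\ge A|\Lambda_1(1)|-C_0-CA(r/R_1)^{s}\ge0,
\]
provided that $A$ and $R_1$ are large. The truncated integrals defining $\tilde Lb$ are bounded by $Cr^{-p}$, which is locally integrable. So this inequality also holds weakly across $P$.

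For $\ep'>0$, let $q=g-\ep-\ep'b$. Then $q_+$ is axial, has compact support in $\{r\le R\}$, and satisfies $|\nabla q_+|\le C\mu$. By mollification it can be used in \eqref{J}. We get
\[
\iint\tilde K(\delta q_+)^2\le\iint\tilde K\,\delta q\,\delta q_+\le0,
\]
so $q_+=0$. Letting $\ep'\to0$ and then $\ep\to0$ gives $g\le0$. Likewise $-g\le0$.

\emph{Step 3: the planar problem.} We have shown that $\xi=\xi_0(\zeta)+\sum_iz_i\xi_i(\zeta)$. Each $\xi_i$ with $i\ge1$ is a difference of translates of $\xi$, so $L\xi_i=0$. Since $K$ is even in $z_i$, also $L(z_i\xi_i)=0$, and hence $L\xi_0=0$. By \eqref{class},
\begin{equation}\label{growth}
|\xi_0|\le C(r^{-1}+r^\beta),\qquad|\xi_i|\le C(r^{-1}+r^{\beta-1})\quad(i\ge1).
\end{equation}
The angular means of these functions are $O(|\log r|)$ as $r\to0$.

Let $g(r)e^{im\theta}$ be a Fourier component of one of them. We use the standard Mellin transform argument \cite{Kon}. With a smooth cutoff, split $g=g_0+g_\infty$, where $g_0$ vanishes for large $r$ and $g_\infty$ for small $r$. The function
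\[
q:=r^pe^{-im\theta}L(g_0e^{im\theta})=-r^pe^{-im\theta}L(g_\infty e^{im\theta})
\]
is $O(\min\{r^p,r^{-2}\})$, together with all its derivatives in $\log r$. So $\hat q(\gamma)=\int_0^\infty q\,r^{-\gamma-1}dr$ is holomorphic for $-2<\operatorname{Re}\gamma<p$, and it decays rapidly on vertical lines. In this strip, $\Lambda_m\hat g_0=\hat q$ for $\operatorname{Re}\gamma<-1$, and $\Lambda_m\hat g_\infty=-\hat q$ for $\operatorname{Re}\gamma>\beta$. By Stirling's formula, $|\Lambda_m|\to\infty$ as $|\operatorname{Im}\gamma|\to\infty$. Inversion and the residue theorem show that $g$ is a combination of the powers $r^\gamma$ listed in \eqref{roots}.

The bound on the angular means excludes $r^{-\kappa}$. For $i\ge1$, \eqref{growth} excludes $1$ and $r^s$. Hence $\xi$ is an infinitesimal motion plus $r^pe\cdot\nabla\theta$, for some $e\in\R^2$. In \eqref{J} take $\chi=\chi_1(z)\chi_2(r)$, with $\int\chi_1=1$ and with $\chi_2$ nonincreasing and nonzero. Integrating in $z_x$ at fixed $z_x-z_y$ leaves $e$ times an integral of $\tilde K\,\delta(r^p)\,\delta\chi_2$, which is strictly negative. Thus $e=0$.
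\end{proof}

\subsection{A Schauder estimate}

We parametrize perturbations of $P$ as follows. For $g\in C^{1,\beta}(\R^{n-2};\R^n)$, let
\[
\bar g(z,\zeta):=\chi_0(r)\int\chi(z')\,g(z-rz')\,dz'.
\]
Here $\chi$ is an even mollifier supported in the unit ball, and $\chi_0$ is a cutoff with $\chi_0=1$ near $0$ and $\chi_0=0$ on $[1,\infty)$. Then $|\nabla^l\bar g|\le C\|g\|_{C^{1,\beta}}r^{1+\beta-l}$ for $l=2,3$, and $\nabla_\zeta\bar g=0$ on $P$.

For a small $n\times(n-2)$ matrix $A$, apply the Gram--Schmidt procedure to the vectors $e_i+Ae_i$, $i\le n-2$, followed by $e_{n-1},e_n$. The last two resulting vectors define an isometric embedding $\mathsf N(A):\R^2\to\R^n$, analytic in $A$. For small $g$ we set
\[
\Phi[g]:=\id+\bar g+\big(\mathsf N(\nabla_z\bar g)-\mathsf N(0)\big)\zeta .
\]
Then $\Phi[g]=\id+g$ on $P$, and
\[
\|\Phi[g]-\id\|_{C^{1,\beta}}+\sup r^{1-\beta}|\nabla^2\Phi[g]|\le C\|g\|_{C^{1,\beta}} .
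\]
If $\Phi_{x_0}$ is the affine Taylor polynomial of $\Phi[g]$ at a point $x_0\in P$, then $u_\star\circ\Phi_{x_0}^{-1}$ is a flat vortex. Therefore
\begin{equation}\label{affine}
\mathcal F(\Phi_{x_0},0)=0 .
\end{equation}

A \emph{test at scale $t$} is one of the following:
\begin{itemize}
\item a pair $(X,0)$ with $\operatorname{Lip}X\le1$, supported in a ball of radius $t$ centered on $P$;
\item a pair $(0,\varphi)$ with $\operatorname{Lip}\varphi\le1/t$, supported in any ball of radius $t$.
\end{itemize}
Let $\mathcal Y_R$ be the Banach space of linear functionals $\mathcal T$ on Lipschitz pairs compactly supported in $B_R$, with norm $\sup t^{p-n-\beta}|\mathcal T[X,\varphi]|$. The supremum runs over all $t\le R$ and all such pairs that are tests at scale $t$.

\begin{lemma}\label{holo}
For every $R$, the map $(g,\psi)\mapsto\mathcal F(\Phi[g],\psi)$ extends to a bounded holomorphic map from a ball about $0$ in the complexification of $C^{1,\beta}\times C^\beta$ to the complexification of $\mathcal Y_R$.
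\end{lemma}

\begin{proof}
The integrand in \eqref{F} is holomorphic in small complex $(g,\psi)$, and \eqref{affine} persists by analytic continuation. Consider a test at scale $t$, supported in a ball $B$. Let $x_0$ be the projection of its center on $P$, and put $\Phi=\Phi[g]$. Then
\[
|K_\Phi-K_{\Phi_{x_0}}|\le CK\,(|x-x_0|+|y-x_0|)^\beta,
\]
and the same bound holds for the derivatives along $X$.

By symmetry we may take $x\in B$, so that $|x-x_0|\le r_x+2t$. Put $q=|x-y|$ and $\sigma=\min\{1,q/r_x\}+\min\{1,q/t\}$. The integrands of $\mathcal F(\Phi,\psi)$ and $\mathcal F(\Phi_{x_0},0)$ differ by at most
\[
CK\big(\sigma^2t^\beta+\sigma q^\beta+\min\{1,q^{2\beta}\}\big).
\]
Since $\beta<p<2\beta<1+\beta$, the integral over $B\times\R^n$ is at most $C_Rt^{n-p+\beta}$. So the map is bounded. It is holomorphic on each test, and the tests form a norming family; hence it is holomorphic.
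\end{proof}

Let $\mathcal X$ be the space of pairs $(h,\psi)\in C^{1,\beta}(\R^{n-2};\R^2)\times C^\beta(\R^n)$ supported in the closed balls of radius $3$. The derivative of $\Phi[\cdot]$ at $0$ in the direction $(0,h)$ is
\[
w_h=\big(-(\nabla_z\bar h)^T\zeta,\ \bar h\big).
\]
Its affine Taylor polynomials at points of $P$ are infinitesimal isometries.

\begin{prop}\label{schauder}
There are $R\ge3$ and $C$ such that $\|(h,\psi)\|_{\mathcal X}\le C\|\mathcal B(w_h,\psi)\|_{\mathcal Y_R}$ for all $(h,\psi)\in\mathcal X$.
\end{prop}

\begin{proof}
Otherwise there are $R_j\to\infty$ and pairs with
\[
[\nabla h_j]_{C^\beta}+[\psi_j]_{C^\beta}=1,\qquad\|\mathcal B(w_{h_j},\psi_j)\|_{\mathcal Y_{R_j}}\to0 .
\]
Choose $x_j,y_j\in\overline B_3$ at which one of the two H\"older quotients is at least $1/4$; they lie on $P$ in the case of $\nabla h_j$. Let $t_j=|x_j-y_j|$. Subtract $\psi_j(x_j)$ from $\psi_j$. Subtract from $w_{h_j}$ its affine Taylor polynomial at the projection of $x_j$ on $P$. This does not change $\mathcal B$. Then rescale lengths by $t_j$, and divide the two functions by $t_j^\beta$ and $t_j^{1+\beta}$ respectively. After rescaling, $\mathcal B$ tends to zero on every fixed test. Let $\rho_j=\dist(x_j,P)/t_j$.

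Suppose first that $\rho_j\to\infty$, and center at $x_j$. On a test $(0,\varphi)$, the term containing $w_{h_j}$ is $O(\rho_j^{\beta-1})$, and $\cos\delta\theta\to1$. So the phases subconverge to a nonconstant entire solution of $(-\Delta)^{p/2}\psi=0$ with growth $|x|^\beta$. As $\beta<1$, this contradicts the interior gradient estimate.

Suppose now that $\rho_j$ is bounded, and center at the projection of $x_j$. A limit $(w,\psi)$ satisfies $\mathcal B(w,\psi)=0$ and $|\nabla^2w|\le Cr^{\beta-1}$. Let $w^\perp$ be the $\R^2$-component of $w$. By Lemma \ref{jacobi}, $\xi=\psi-w^\perp\cdot\nabla\theta$ is a Jacobi field. For each $x_0\in P$, it differs from an infinitesimal motion by at most $C|x-x_0|^{1+\beta}/r$. Interior estimates give $|\nabla^l\psi|\le Cr^{\beta-l}$ for $l=1,2$. Thus
\[
\xi=(i\zeta\psi-w^\perp)\cdot\nabla\theta,
\]
with a field that satisfies \eqref{class}. By Proposition \ref{liouville}, $\xi$ is an infinitesimal motion.

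Multiplying by $r$ and letting $r\to0$ shows that $w^\perp|_P$ is affine. By our normalization it is zero, and so $\xi$ is constant. If $t_j\to0$, then $w^\perp$ is the mollification of $w^\perp|_P$ at scale $r$. Otherwise the limit of the $h_j$ is affine and has compact support, so it vanishes. In both cases $w^\perp=0$, and hence $\psi$ is constant. This contradicts the choice of $x_j$ and $y_j$.
\end{proof}

\section{Proof of the main result}\label{secmain}

Let $u_j\to u_\star$ be as in Proposition \ref{flat}, and let $\Theta_\star:=\Theta_{u_\star}(0)$. For a minimizing map $u$, we consider the closed set $S^*(u):=\{\Theta_u\ge\Theta_\star\}$ and the distance $d:=\dist(\cdot,S^*(u))$. At regular points with $\nabla u\ne0$ we set
\[
f:=\frac u{|\nabla u|},\qquad E:=|f|\,|\nabla^2f|+|Df\,Df^T-I| .
\]
The quantity $E$ is scale invariant. For $u_\star$ we have $f=\zeta$, so $E$ vanishes for every flat vortex.

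\subsection{Flatness at all scales}\label{allscales}

\begin{lemma}\label{persist}
Let $v_j\to u_\star$ be admissible, and let $\sigma,R>0$. For $j$ large, $S^*(v_j)$ meets every disc $\{z\}\times\{r\le\sigma\}$ with $|z|<R$.
\end{lemma}

\begin{proof}
By smooth convergence, $v_j$ has degree one on the boundary of each disc. So each disc meets $S(v_j)$. By Corollary \ref{strata}, for a dense set of $z$ the disc misses $Z(v_j)$, and therefore meets $S^*(v_j)$. We conclude because $S^*(v_j)$ is closed.
\end{proof}

\begin{lemma}\label{reif}
Let $x_j\in S^*(u_j)\cap B_8$ and $t_j\in(0,4]$. Then the maps $u_j(x_j+t_j\,\cdot)$ subconverge to a flat vortex whose axis contains the origin. For $j$ large, $S(u_j)=S^*(u_j)$ in $B_3$. Moreover, $E\to0$ and $|f|/d\to1$ uniformly in $B_3\setminus S(u_j)$.
\end{lemma}

\begin{proof}
The points $x_j$ approach $P$. For $t\le R$ we have
\begin{equation}\label{pinch}
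\Theta_\star\le\Theta_{u_j}(x_j,t)\le\Theta_{u_j}(x_j,R)\to\Theta_\star .
\end{equation}
So every limit of the rescaled maps is a minimizing cone of density $\Theta_\star$. For such a cone, $S^*$ is the spine. If the cone is close enough to a flat one, its spine has dimension at least $n-2$ by Lemma \ref{persist}, and it is flat by Corollary \ref{strata}. Hence there is $\eta>0$ such that no such cone has $L^2(B_1)$-distance in $(0,\eta]$ from the set of flat cones.

The distance of $u_j(x_j+t\,\cdot)$ from that set is continuous in $t$, and it tends to zero for $t=4$. By the intermediate value theorem and the preceding paragraph, it tends to zero uniformly for $t\in(0,4]$. This proves the first assertion.

Given $y_j\in B_3\setminus S^*(u_j)$, take $t_j=d(y_j)$ and let $x_j$ be a nearest point of $S^*(u_j)$. By Lemma \ref{persist}, the rescaled points $y_j$ subconverge to a point at distance exactly $1$ from the axis of the limit vortex. The convergence is smooth near this point, which gives the other assertions.
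\end{proof}

We record three consequences. They hold for $j$ large, $x\in S(u_j)\cap B_3$ and $\rho\le t\le1$:
\begin{equation}\label{tubes}
\int_{B_\rho(x)}\lambda_{u_j}\le C\rho^{n-p},\qquad|\{d<\rho\}\cap B_t(x)|\le C\rho^pt^{n-p},\qquad\sup_{B_{2\rho}(x)}d>\rho .
\end{equation}
The first two follow from \eqref{pinch} and a packing argument. The third follows from Lemma \ref{reif}.

\subsection{Decay of the flatness}

\begin{lemma}\label{decay}
For $j$ large, $E/d^\beta$ is bounded in $B_1\setminus S(u_j)$.
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} Suppose that the statement fails along a subsequence. Choose $\sigma_j>0$ so small that the finite supremum of
\[
E(x)\Big(\frac{2-|x|}{d(x)+\sigma_j}\Big)^\beta
\]
over $B_2\setminus S(u_j)$ exceeds $j$. Let $x_j$ achieve at least half of it. Then $\ep=\ep_j:=E(x_j)$ tends to zero by Lemma \ref{reif}, and $(2-|x_j|)/d(x_j)\ge\ep^{-1/\beta}$. We rescale so that $d(x_j)=1$, keeping the same notation. Then
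\begin{equation}\label{Egrowth}
E\le C\ep(1+d)^\beta\quad\text{in }B_{R_j}(x_j),\qquad\text{with }\ep R_j\to\infty .
\end{equation}
In this ball $|f|$ is comparable to $d$, and \eqref{tubes} holds up to scale $R_j$.

Since $E(x_j)=\ep$, we can choose Euclidean coordinates in which $x_j=(0,f(x_j))$ and $|Df(x_j)-D\zeta|\le C\ep$. Set
\[
w_j:=\frac{f-\zeta}\ep,\qquad\mu_j:=(1+|x|)^\beta+\log_+(1/d).
\]
By \eqref{tubes}, \eqref{Egrowth} and $p>1$, every ball $B_t(x)\subset B_{10/\ep}$ satisfies
\[
\fint_{B_t(x)}|\nabla^2w_j|\le C\,\frac{(1+t+d(x))^\beta}{t+d(x)} .
\]
The singular set is $\mathcal H^{n-1}$-null, so $w_j\in W^{2,1}$ across it. We sum the Poincar\'e inequality over dyadic balls about $x$ and about $x_j$. This bounds $|\nabla w_j(x)|$ by $C\mu_j(x)$, and the mean of $|\nabla w_j|$ on $B_t(x)$ by $C(\mu_j(x)+t^\beta)$. The maximal function bound for difference quotients and Morrey's embedding then give, in $B_{1/\ep}$,
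\begin{equation}\label{wj}
|\nabla w_j|\le C\mu_j,\qquad|\delta w_j|\le C(\mu_j(x)+\mu_j(y))|x-y|,\qquad|w_j|\le C(1+|x|)^{1+\beta}.
\end{equation}
Along a subsequence, $w_j\to w$ locally uniformly and in $C^1_{\rm loc}(\R^n\setminus P)$. The limit satisfies \eqref{class}.

\emph{Step 2: $w\cdot\nabla\theta$ is a Jacobi field.} Let
\[
\rho:=\ep^{2/\kappa},\qquad O_j:=\{|x|<1/\ep,\ d>\rho\}.
\]
By \eqref{wj}, the Lipschitz constant of $\ep w_j$ on $O_j$ is at most $C\ep^{1-\beta}$. Extend $\ep w_j$ from $O_j$ to a map $\tilde w_j$ on $\R^n$ with the same constant. Then $\Psi_j:=\id+(0,\tilde w_j)$ is bi-Lipschitz, and $u_j=u_\star\circ\Psi_j$ on $O_j$. Put $\Phi_j=\Psi_j^{-1}$ and $O_j'=\Psi_j(O_j)$. The third property in \eqref{tubes} and the bound $|f|\le Cd$ show that
\begin{equation}\label{bad}
\R^n\setminus O_j'\subset\{r\le C\rho\}\cup\{|x|\ge1/(2\ep)\}.
\end{equation}

Fix a smooth compactly supported pair $(X,\varphi)$. By minimality, the first variation of $u_j$ along $(X\circ\Psi_j,\varphi\circ\Psi_j)$ is zero. We estimate the part of this double integral in which one of the two points is outside $O_j$.

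By \eqref{bad}, in a fixed ball the set $\{d\le\rho\}$ is covered by $C\rho^{2-n}$ balls of radius $C\rho$ centered on $S(u_j)$. By \eqref{tubes}, it contributes at most $C\rho^\kappa=C\ep^2$. Outside a large fixed ball, \eqref{bad} and the decay of $K$ give a contribution of at most $C(\rho^2+\ep^p)$. So this part is $o(\ep)$.

After a change of variables, the integrand of $\mathcal F(\Phi_j,0)[X,\varphi]$ therefore has integral $o(\ep)$ over $O_j'\times O_j'$. The same holds for $\mathcal F(\id,0)[X,\varphi]$, by \eqref{bad} and Lemma \ref{jacobi}. We subtract the two and divide by $\ep$. On $O_j'$ we have
\[
(\Phi_j-\id)/\ep=-(0,w_j\circ\Phi_j),\qquad\mu_j\circ\Phi_j\le C\mu .
\]
By \eqref{wj}, the difference quotients are bounded by
\[
CK\,(\mu(x)+\mu(y))\,(|\delta u_\star|^2+|\delta\varphi|^2),
\]
and they vanish unless $x$ or $y$ is in the support of the test. Dominated convergence gives $\mathcal B(-w,0)=0$. By Lemma \ref{jacobi} and Proposition \ref{liouville}, $\xi:=w\cdot\nabla\theta$ is an infinitesimal motion.

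\emph{Step 3: conclusion.} Away from $P$, the maps $u_j$ converge smoothly to $u_\star$, and $V_j:=(u_j-u_\star)/\ep$ converges to $iu_\star\xi$. By \eqref{wj}, $|V_j|\le C(1+|x|)^{1+\beta}/r$ in $B_{1/\ep}$, and $|V_j|\le2/\ep$ everywhere. Hence $\int|V_j|(1+|x|)^{-n-p}dx\le C$. Moreover,
\[
(-\Delta)^{p/2}V_j=\lambda_{u_j}V_j+\frac{u_\star}2\int K\,\delta V_j\cdot\delta(u_j+u_\star)\,dy,
\]
and the right-hand side is of lower order. Interior estimates show that $V_j$ converges in $C^3$ near the limit of the points $x_j$, where $r=1$.

Since $\xi$ is an infinitesimal motion, there are flat vortices at $C^3$-distance $o(\ep)$ from $u_j$ near $x_j$. Near these maps, $E(x_j)$ is a Lipschitz function of the $3$-jet at $x_j$. Thus $\ep=E(x_j)=o(\ep)$, a contradiction.
\end{proof}

\subsection{Analyticity (proof of Proposition \ref{flat})}

Fix $j$ large and write $u=u_j$. By Lemma \ref{decay}, $|\nabla^2f|\le Cd^{\beta-1}$ in $B_1$. With \eqref{tubes} and Morrey's lemma, this gives $f\in C^{1,\beta}_{\rm loc}(B_1)$. Its zero set is $S(u)\cap B_1$, and $Df\,Df^T=I$ there. It remains to prove that this $C^{1,\beta}$ submanifold is analytic.

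Let $R$ be as in Proposition \ref{schauder}, and let $\eta>0$ be small. We blow up at a given point of $S(u)\cap B_1$ and rotate. We may then assume that $f(0)=0$ and
\[
\|f-\zeta\|_{C^{1,\beta}(B_{10R})}+\int\frac{|u-u_\star|}{(1+|x|)^{n+p}}\,dx\le\eta .
\]
In $B_{8R}$ the singular set is the graph of a function $h$. We extend it to $\R^{n-2}$ with $\|h\|_{C^{1,\beta}}\le C\eta$.

\emph{A family of parametrizations.} Fix $\chi_1\in C_c^\infty(\R^{n-2})$, supported in the unit ball, with $\chi_1(0)=1$. For $\tau\in\R^{n-2}$ with $|\tau|\le\eta$, set
\[
h_\tau(z):=h(z+\tau\chi_1(z)),\qquad\Phi_\tau:=\Phi[(\tau\chi_1,h_\tau)].
\]
Each $\Phi_\tau$ maps $P$ onto the graph of $h$, and $\Phi_\tau=\Phi_0$ outside $B_3$.

In $B_{6R}$, the function $F=f\circ\Phi_\tau$ vanishes on $P$. Its differential in $\zeta$ is a rotation there, so $\partial_{\bar\zeta}F$ vanishes on $P$ too. We have
\[
\frac F\zeta=\int_0^1\partial_\zeta F(z,t\zeta)\,dt+\frac{\bar\zeta}\zeta\int_0^1\partial_{\bar\zeta}F(z,t\zeta)\,dt .
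\]
Multiplication by $\bar\zeta/\zeta$ preserves $C^\beta$ functions that vanish on $P$. Hence $\|F/\zeta-1\|_{C^\beta(B_{6R})}\le C\eta$.

Let $\psi_\tau$ be $\arg(F/\zeta)$ multiplied by a fixed cutoff, supported in $B_{6R}$ and equal to $1$ on $B_{5R}$. Then
\[
v(\tau):=(h_\tau-h,\ \psi_\tau-\psi_0)\in\mathcal X,\qquad\|v(\tau)\|_{\mathcal X}\le C\eta .
\]
The map $\hat u:=(u_\star e^{i\psi_\tau})\circ\Phi_\tau^{-1}$ does not depend on $\tau$, and it agrees with $u$ in $B_{4R}$.

\emph{The equation.} The function $b(x):=\int K(u-\hat u)(y)\,dy$ takes values in $\R^2$. Its components extend holomorphically to a fixed complex neighborhood of $\overline B_{2R}$, where they are $O(\eta)$. The stationarity of $u$ in $B_{2R}$ gives $(\mathcal F+\mathcal R)(\Phi_\tau,\psi_\tau)=0$ in $\mathcal Y_R$, where
\[
\mathcal R(\Phi,\psi)[X,\varphi]:=-2\int\frac d{dt}\Big|_0\Big[\big(u_\star e^{i(\psi+t\varphi)}\big)\cdot b(\Phi+tX)\,\det D(\Phi+tX)\Big]dx .
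\]
This expression is holomorphic in $(\Phi,\psi)$ once the scalar product is written with sines and cosines. It is at most $C\eta t^n$ on tests at scale $t$.

For $v=(h',\psi')\in\mathcal X$, define
\[
\mathcal G(\tau,v):=(\mathcal F+\mathcal R)\big(\Phi[(\tau\chi_1,h+h')],\ \psi_0+\psi'\big)\in\mathcal Y_R .
\]
By Lemma \ref{holo}, $\mathcal G$ is analytic on a ball whose radius does not depend on $\eta$, and $\mathcal G(\tau,v(\tau))=0$. For $|\tau|+\|v\|\le C\eta$, Cauchy's estimates show that $D_v\mathcal G(\tau,v)$ is within $C\eta$ of the operator in Proposition \ref{schauder}. So, for $\eta$ small, $D_v\mathcal G(0,0)$ is bounded below, and
\[
\|v(\tau)\|\le C\|\mathcal G(\tau,v(\tau))-\mathcal G(\tau,0)\|=C\|\mathcal G(\tau,0)\|\le C|\tau| .
\]
By Lemma \ref{ift} in the Appendix, $v(\tau)$ is analytic near $\tau=0$. In particular, $h(\tau)=h_\tau(0)$ is analytic near $0$. \qed

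\subsection{Conclusion (proof of Theorem \ref{main})}

As observed in the Introduction, $\pi\Sigma=\star Ju$ for some map $u$ that is minimizing in $\Omega$. Let $Z=Z(u)$. By Corollary \ref{strata}, it has dimension at most $n-4$, and it is empty if $n=3$.

Let $x\in S(u)\setminus Z$. A sequence of blow-ups at $x$ converges to a flat vortex, so Proposition \ref{flat} applies. Near $x$, the set $S(u)$ is an analytic submanifold and $u=f/|f|$, where $f$ is $C^1$ and $Df\,Df^T=I$ on $S(u)$. All nearby singular points then have a flat tangent map, so $Z$ is relatively closed. As $f$ is a submersion, $\star Ju/\pi$ is integration over $\{f=0\}$ with multiplicity one. Outside $S(u)$ the Jacobian vanishes. This proves (ii).

Finally, let $n=4$, and suppose that points $x_j\in Z\setminus\{x\}$ converge to $x\in\Omega$. Blow up at $x$ at the scales $|x_j-x|$. Along a subsequence, the maps converge to a minimizing cone $v$, and the rescaled points converge to some $y\in S(v)$ with $|y|=1$. A tangent map of $v$ at $y$ is invariant along $\R y$, so it is a flat vortex by Corollary \ref{strata}.

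By Proposition \ref{flat} and a diagonal argument, there is then a fixed ball about $y$ in which, for $j$ large, all singular points of the rescaled maps have a flat tangent map. This contradicts $x_j\in Z$. \qed

\appendix
\section{Appendix: analytic dependence without surjectivity}

\begin{lemma}\label{ift}
Let $\mathcal X,\mathcal Y$ be Banach spaces, and let $\mathcal G$ be a real analytic map from a neighborhood of $(0,0)\in\R^m\times\mathcal X$ to $\mathcal Y$. Suppose that $A:=D_v\mathcal G(0,0)$ satisfies $\|v\|\le C\|Av\|$. If $v(\tau)=O(|\tau|)$ and $\mathcal G(\tau,v(\tau))=0$, then $v$ is real analytic near $0$.
\end{lemma}

\begin{proof}
Write the equation as $Av=Q(\tau,v)$, where $Q(0,0)=0$ and $D_vQ(0,0)=0$. Suppose that $v=V_l+O(|\tau|^{l+1})$ for a polynomial $V_l$ of degree at most $l$; this holds with $V_0=0$. Then
\[
Av(\tau)=Q(\tau,V_l(\tau))+O(|\tau|^{l+2}).
\]
So $Av$ has a Taylor expansion of order $l+1$. Its coefficients lie in the range of $A$, because that range is closed. Hence $v$ has such an expansion too.

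We obtain a formal solution $\sum_lv_l(\tau)$, with $v_l$ homogeneous of degree $l$. Each $Av_l$ is determined by the preceding terms through the power series of $Q$. By induction, $\|v_l(\tau)\|\le a_l|\tau|^l$, where $a(t)=\sum_{l\ge1}a_lt^l$ solves the scalar equation
\[
a=C\sum_{(i,j)\ne(0,0),(0,1)}(Ct)^i(Ca)^j,\qquad a(0)=0 .
\]
The function $a$ is analytic by the implicit function theorem. Thus the formal series converges to an analytic solution. Small solutions are unique, because $D_vQ$ is small near the origin. So this solution is $v$.
\end{proof}

\end{document}
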